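\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\Hb{\overline{\mathcal H}}
\def\Mb{\overline{\mathcal M}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\pr{{\rm pr}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Strata of meromorphic forms with fixed residues]{Classes of strata\\ of meromorphic forms with fixed residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider meromorphic 1-forms on algebraic curves with poles of arbitrary orders and arbitrary fixed residues, and compute the class of the locus of forms with any prescribed zeros. The answer is a closed sum over stable trees in terms of $\psi$- and $\lambda$-classes, in which the residues only select the terms that occur. Its simplest case is the Korotkin--Zograf formula for the divisor of forms with a double zero. Along the way we find the equivariant classes of strata with arbitrary linear conditions on the residues, and hence the classes of the isoresidual loci in the moduli space of stable curves.
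\end{abstract}
\maketitle

In \cite{KZ} Korotkin and Zograf applied the Bergman tau function to the space of 1-forms with simple poles and fixed nonzero residues, and found the class of the divisor of forms with a multiple zero. Here their theorem is extended to strata of every codimension, and to poles of any order with any residues. By the work of Sauvaget \cite{S}, classes of strata are tautological and obey a recursion in the orders of zeros. We solve this recursion in closed form and show that, once the residues are fixed, the solution reduces to a sum over trees.

Let us fix the notation. Chow rings are taken with rational coefficients. Choose a genus $g$, positive integers $\bm b=(b_1,\ldots,b_n)$, nonnegative integers $\bm m=(m_1,\ldots,m_\ell)$ with $2g-2+n+\ell>0$, and a vector $\bm r\in\C^n$ with $r_1+\ldots+r_n=0$. The marked points of a stable curve $C\in\Mb_{g,n+\ell}$ are denoted by $p_1,\ldots,p_n,z_1,\ldots,z_\ell$. The sections $v$ of $\omega_C(\sum b_ip_i)$ with residues $r_i$ at $p_i$ form an affine bundle $\Hb[\bm r]\to\Mb_{g,n+\ell}$, and the pullback identifies the Chow rings of these two spaces. Consider the locus where $C$ is smooth, $v\neq0$ and ${\rm ord}_{z_j}v\geq m_j$ for all $j$. Its closure in $\Hb[\bm r]$ defines a class
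\[
\delta_{\bm m}[\bm r]\in A^{|\bm m|}(\Mb_{g,n+\ell}),\qquad |\bm m|=m_1+\ldots+m_\ell .
\]

Suppose for a moment that all poles are simple and $2g-2+n>0$. Then $\Hb[\bm r]$ is a pullback under the map $\pi:\Mb_{g,n+\ell}\to\Mb_{g,n}$ that forgets the zeros. If all $m_j\geq2$, then $\pi_*\delta_{\bm m}[\bm r]/|\Aut\bm m|$ is the class of the closure of the stratum of forms whose multiple zeros have orders $m_1,\ldots,m_\ell$. In this notation Theorem 1 of \cite{KZ} says that for $r_1\cdots r_n\neq0$
\begin{equation}\label{KZ}
\pi_*\delta_{(2)}[\bm r]=24\lambda_1+2\sum_{i=1}^n\psi_{p_i}-2\delta-\delta_{res}\,.
\end{equation}
Here $\delta$ is the total boundary class. The class $\delta_{res}$ is the sum of the {\em resonant} boundary divisors, that is, of the divisors of reducible curves such that the $r_i$ add up to zero on each of the two components.

Our goal is an explicit expression for $\delta_{\bm m}[\bm r]$ valid for all $g,\bm b,\bm m$ and $\bm r$, see Theorem \ref{main}. Under degeneration the curve may split into pieces whose residues are linearly related, so we need a more flexible setting.

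\begin{definition}
A type $\mu$ is a finite, possibly empty, set of vertices $u$, each with a genus $g_u$ and with $n_u$ legs, $2g_u-2+n_u>0$. Every leg is either a pole $p$ of order $b_p\geq1$ or a zero $z$ of order $m_z\geq0$. The type also includes a linear space $\Lambda$ of vectors $(r_p)$, indexed by the poles, whose entries add up to zero at every vertex.
\end{definition}

Put $\Mb_\mu=\prod_u\Mb_{g_u,n_u}$ and $m(\mu)=\sum_z m_z$. Let $\pr:\Hb_\mu\to\Mb_\mu$ be the vector bundle of sections of $\omega_C(\sum b_pp)$ with residue vector in $\Lambda$. Denote by $X^\circ_\mu\subset\Hb_\mu$ the locus where $C$ is smooth, $v$ does not vanish identically on any component of $C$, and ${\rm ord}_zv\geq m_z$ for all $z$. Let $X_\mu$ be its closure.

A simple pole $p$ will be called {\em idle} if $r_p=0$ on $\Lambda$. Replacing it with a zero of order $0$ changes neither $\Hb_\mu$ nor $X_\mu$. We also put $N_u=2g_u-2+\sum_{p\in u}b_p-\sum_{z\in u}m_z$.

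\begin{lemma}\label{dim}
The $m(\mu)$ equations expressing the conditions ${\rm ord}_zv\geq m_z$ have independent differentials along $X^\circ_\mu$. If $\mu$ has no idle poles, then on a dense open subset of $X^\circ_\mu$ the form $v$ has exactly the prescribed orders at the legs, and $N_u$ further simple zeros on the component $u$.
\end{lemma}

\begin{proof}
Write $v=w^kdw$ near $z$ and replace it in a small disc by $(w^k+\sum_{i<m_z}\varepsilon_iw^i)dw$. On an annulus the new form equals $\tilde w^kd\tilde w$ with $\tilde w$ close to $w$, so the disc can be glued back. This deformation preserves the residues and moves the jet of $v$ at $z$ in any direction, which proves the first claim. Therefore every component of $X_\mu^\circ$ has dimension
\[
\dim\Hb_\mu-m(\mu)=\sum_u(2g_u-1+\ell_u+N_u)+\dim\Lambda,
\]
where $\ell_u$ is the number of zeros among the legs of $u$.

Now stratify $X_\mu^\circ$ by the actual orders of $v$. In period coordinates a stratum has dimension $\sum_u(2g_u-1+\ell'_u)+\dim\Lambda'$. Here $\ell'_u$ counts the legs at which $v$ is regular and the unmarked zeros, and $\Lambda'\subset\Lambda$ is given by $r_p=0$ for the poles $p$ at which $v$ is regular. As a section of $\omega_C(\sum b_pp-\sum m_zz)$, the form has $N_u$ zeros on the component $u$, so $\ell'_u\leq\ell_u+N_u$. Equality requires that the unmarked zeros be simple and the orders at the legs be exact, except that some simple poles may disappear. In the absence of idle poles this last possibility forces $\Lambda'\neq\Lambda$.
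\end{proof}

The group $\C^*$ acts on $\Hb_\mu$ by rescaling $v$, and the equivariant Chow ring is $A^*(\Mb_\mu)[t]$ with $\deg t=1$. Filtering by orders of poles and zeros, we find the equivariant Euler classes of $\Hb_\mu$ and of the bundle of jets at the zeros:
\[
H_\mu=t^{\dim\Lambda}\prod_uW_u(t),\qquad J_\mu=\prod_z\prod_{a=1}^{m_z}(t+a\psi_z),
\]
where
\begin{equation}\label{W}
W_u(t)=(t^{g_u}+\lambda_1t^{g_u-1}+\ldots+\lambda_{g_u})\prod_{p\in u}\prod_{a=1}^{b_p-1}(t-a\psi_p).
\end{equation}
We are going to compare two elements of $A^*(\Mb_\mu)[t,t^{-1}]$, the first of which is explicit:
\[
A_\mu=J_\mu/H_\mu\,,\qquad S_\mu=[X_\mu]/H_\mu\,.
\]
Both are homogeneous of degree $\rho(\mu)=m(\mu)-\rk\Hb_\mu$, and $A_\emptyset=S_\emptyset=1$. For $\mu\neq\emptyset$ the cone $X_\mu$ is the birational image of the line subbundle $\mathcal O(-1)\subset\pr^*\Hb_\mu$ over $\PP X_\mu$. Hence
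\begin{equation}\label{segre}
S_\mu=\pr_*\frac{[\PP X_\mu]}{t+\xi}\,,\qquad \xi=c_1(\mathcal O(-1)).
\end{equation}
In particular, $S_\mu$ contains only negative powers of $t$. The coefficient of $t^{-1}$ is the class $R_\mu=\pr_*[\PP X_\mu]$, of degree $\rho(\mu)+1$.

\begin{definition}
A level graph $\Gamma$ over $\mu$ is obtained by replacing each vertex of $\mu$ with a stable graph of the same genus and with the same legs. Its vertices are distributed among levels $0,\ldots,L$, numbered downwards and possibly empty. Every edge $e$ joins two different levels and carries an integer weight $k_e\geq1$.
\end{definition}

We write $e^+$ and $e^-$ for the upper and lower halves of $e$, $\zeta_\Gamma$ for the gluing map to $\Mb_\mu$, and $k(\Gamma)=\prod_ek_e$.

A {\em flow} on $\Gamma$ assigns complex numbers to the poles and half-edges, so that they are opposite on the halves of each edge and add up to zero at each vertex. Let $\Phi$ be the space of flows whose values at the poles belong to $\Lambda$; its dimension is $\dim\Lambda+h^1(\Gamma)$. Let $\Phi_i\subset\Phi$ consist of the flows that vanish on all poles and half-edges of the levels $i+1,\ldots,L$, so that $\Phi_{-1}=0$. The vertices of level $i$ form a type $\Gamma_i$, in which $e^+$ is a zero of order $k_e-1$ and $e^-$ is a pole of order $k_e+1$. Its space of residues is $\Phi_i/\Phi_{i-1}$, embedded by restricting flows to the poles of $\Gamma_i$. From the definitions and the splitting of the Hodge bundle on the boundary we get
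\begin{equation}\label{pull}
\rho(\mu)=\sum_i\rho(\Gamma_i)+|E(\Gamma)|,\qquad \zeta_\Gamma^*H_\mu=t^{\dim\Phi}\prod_{u\in\Gamma}W_u(t).
\end{equation}
Here and below, for a vertex $u$ of $\Gamma$, the factor $W_u$ is formed with the poles of $\mu$ only, and not with the half-edges.

The recursion we need is a version of Sauvaget's induction formula \cite[Theorem 5]{S}, which develops an idea of Zvonkine. Denote by $\mu+z$ the type obtained from $\mu$ by raising $m_z$ by one.

\begin{proposition}\label{rec}
For any type $\mu$ and any zero $z$ of $\mu$
\[
(t+(m_z+1)\psi_z)\,S_\mu=S_{\mu+z}+\sum_\Gamma\frac{k(\Gamma)}{|\Aut\Gamma|}\,\zeta_{\Gamma*}(S_{\Gamma_0}R_{\Gamma_1}),
\]
where $\Gamma$ runs over the level graphs with $L=1$ that have $z$ on level $1$.
\end{proposition}

The sum is finite, since $X_{\Gamma_0}$ is empty when a weight is large. Poles of higher order are compactified differently in \cite{S}, so we prove the proposition in Appendix \ref{app}.

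\medskip
\textbf{Solution of the recursion.} For two families of classes $F=(F_\mu)$ and $G=(G_\mu)$, invariant under isomorphisms of types, put
\[
(F*G)_\mu=\sum_\Gamma\frac{k(\Gamma)}{|\Aut\Gamma|}\,\zeta_{\Gamma*}(F_{\Gamma_0}G_{\Gamma_1}),
\]
summing over all level graphs over $\mu$ with $L=1$. The unit of this product is the family $\bm 1$ equal to $1$ on the empty type and to $0$ elsewhere.

Contracting the edges among the levels $i,\ldots,j$ of a graph $\Gamma$ merges these levels into one. Every flow on the new graph lifts to $\Gamma$, uniquely up to a flow supported on the contracted edges. It follows that the other levels keep their types. Moreover, the levels $i,\ldots,j$ form a level graph over the type of the merged level, with space of flows $\Phi_j/\Phi_{i-1}$ and with the same types $\Gamma_i,\ldots,\Gamma_j$. Thus, as long as the sums are finite, the product is associative, and a product of $L+1$ factors is a sum over graphs with levels $0,\ldots,L$.

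\begin{lemma}\label{pol}
We have $S=A*Q$, where $Q_\mu$ is a polynomial in $t$, homogeneous of degree $\rho(\mu)$.
\end{lemma}

\begin{proof}
Note first that such a polynomial vanishes for $\rho(\mu)<0$, and that $R_\mu$ vanishes for $\rho(\mu)<-1$. This bounds the weights, level by level from the bottom, in all the sums below.

We use induction on the size $\sum_u(2g_u-2+n_u)$ of $\mu$, starting with $Q_\emptyset=1$. In $(A*Q)_\mu$ the graph with empty level $0$ contributes $Q_\mu$, and all other terms involve $Q$ only for smaller sizes. So the equation $S_\mu=(A*Q)_\mu$ defines $Q_\mu$ as a homogeneous Laurent polynomial. We show by a second induction, on $m(\mu)$, that it has no negative powers of $t$.

Let $m(\mu)=0$. Call a vertex {\em void} if it has genus $0$ and all its poles are idle. We claim that $Q_\mu=(-1)^s$ if $\mu$ consists of $s$ void vertices, and $Q_\mu=0$ otherwise. It suffices to check that these values satisfy the defining equation. With them only graphs without edges contribute, and $(A*Q)_\mu=A_\mu\sum_D(-1)^{|D|}$, where $D$ runs over the sets of void vertices. This is indeed $S_\mu$, because $X_\mu=\Hb_\mu$ if there are no void vertices, and $X_\mu$ is empty otherwise.

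For the inductive step fix a zero $z$. On the types containing $z$ put
\[
(\partial F)_\mu=(t+(m_z+1)\psi_z)F_\mu-F_{\mu+z}\,,\qquad R^z_\mu=R_\mu\,,
\]
and let both families vanish on the other types. The level graphs over $\mu$ and $\mu+z$ are the same, so $\partial$ is a derivation of the product $*$. Clearly $\partial A=0$, while Proposition \ref{rec} reads $\partial S=S*R^z$. Therefore
\[
A*\partial Q=(A*Q)*R^z=A*(Q*R^z)
\]
on all types up to the given size. Since $A_\emptyset=1$, we can cancel $A$ by induction on the size, and get
\[
Q_{\mu+z}=(t+(m_z+1)\psi_z)Q_\mu-(Q*R^z)_\mu\,.
\]
The last term involves $Q$ only for smaller sizes. Hence $Q_{\mu+z}$ is a polynomial whenever $Q_\mu$ is.
\end{proof}

Denote by $[\,\cdot\,]_+$ the operation of discarding the negative powers of $t$. By \eqref{segre} we have $[S]_+=\bm 1$, so Lemma \ref{pol} gives $Q=\bm 1-[(A-\bm 1)*Q]_+$. Iterating this equation, as in the algebraic Birkhoff factorization (cf.\ \cite{CK}), and substituting the result into $S=A*Q$, we obtain

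\begin{theorem}\label{levels}
For every type $\mu$ the equivariant class of $X_\mu$ is given by
\begin{equation}\label{lev}
\frac{[X_\mu]}{H_\mu}=\sum_\Gamma\frac{(-1)^L\,k(\Gamma)}{|\Aut\Gamma|}\;
\zeta_{\Gamma*}\Big(A_{\Gamma_0}\big[A_{\Gamma_1}\big[A_{\Gamma_2}\cdots[A_{\Gamma_L}]_+\cdots\big]_+\big]_+\Big),
\end{equation}
where $\Gamma$ runs over the level graphs over $\mu$ with any $L\geq0$ and with nonempty levels $1,\ldots,L$. Only finitely many terms are nonzero.
\end{theorem}

\textbf{Restriction to fixed residues.} From now on $\mu$ is the type with one vertex, given by $g,\bm b,\bm m$ and $\Lambda=\C\bm r$. A stable tree will be called {\em balanced} if $\sum_{p_i\in u}r_i=0$ for each of its vertices $u$. For a level graph we denote by $U$ the set of vertices below level $0$.

\begin{lemma}\label{trees}
We have
\[
\delta_{\bm m}[\bm r]=\sum_\Gamma\frac{(-1)^L\,k(\Gamma)}{|\Aut\Gamma|}\;
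\zeta_{\Gamma*}\Big(J_{\Gamma_0}\prod_{u\in U}W_u\cdot\big[A_{\Gamma_1}\cdots[A_{\Gamma_L}]_+\cdots\big]_+\Big)\Big|_{t=0},
\]
summed over those graphs in \eqref{lev} that are balanced trees with $r_i=0$ for all poles on $U$. For these graphs the spaces of residues of $\Gamma_1,\ldots,\Gamma_L$ are zero.
\end{lemma}

\begin{proof}
If $\bm r=0$, then $\Hb_\mu=\Hb[\bm r]$. Otherwise $\Hb_\mu\setminus\Hb[0]=\C^*\times\Hb[\bm r]$, and $X_\mu$ is invariant under $\C^*$. In both cases $\delta_{\bm m}[\bm r]=[X_\mu]|_{t=0}$. Multiply \eqref{lev} by $H_\mu$. According to \eqref{pull},
\[
A_{\Gamma_0}\,\zeta_\Gamma^*H_\mu=t^{\dim\Phi/\Phi_0}J_{\Gamma_0}\prod_{u\in U}W_u\,.
\]
So every term becomes a polynomial in $t$, and it vanishes at $t=0$ unless $\Phi=\Phi_0$. The latter means that all flows in $\Phi$ vanish on all edges and on the poles of $U$, which is the stated condition on $\Gamma$.
\end{proof}

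Next we sum over the levels, keeping only the directions of the edges. Let $U$ be the vertex set of an oriented forest. A subset $D\subset U$ is called {\em lower} if no edge is directed out of $D$. Given integers $\nu_u$, $u\in U$, put $\nu(D)=\sum_{u\in D}\nu_u$.

\begin{lemma}\label{signs}
Consider the distributions of $U$ among nonempty levels $1,\ldots,L$ such that all edges go strictly down and $\nu(D_i)\geq0$ for all $i$, where $D_i$ is the union of the levels $i,\ldots,L$. The sum of $(-1)^L$ over them equals $(-1)^{|U|}$ if $\nu(D)\geq0$ for every lower set $D$, and equals $0$ otherwise.
\end{lemma}

\begin{proof}
Let $K\subset\mathbb R^U$ be the open cone of positive functions that strictly increase along the edges. Its closure is spanned by the indicator functions of the lower sets. Ordering the values of a function, we split $K$ into relatively open simplicial cones, one for each distribution with all edges going down. Such a cone has dimension $L$ and is spanned by the indicator functions of $D_1,\ldots,D_L$.

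Regard $\nu$ as a linear function on $\mathbb R^U$. For a relatively open convex polyhedral cone $K'$ the set $K'\cap\{\nu<0\}$ is either empty or an open cell of dimension $\dim K'$. Hence the compactly supported Euler characteristic of $K'\cap\{\nu\geq0\}$ is $(-1)^{\dim K'}$ if $\nu\geq0$ on $K'$, and $0$ otherwise. The lemma is the additivity of this Euler characteristic for $K\cap\{\nu\geq0\}$.
\end{proof}

Now we can describe the answer. A {\em weighted tree} $T$ is a stable tree of genus $g$ with legs $p_i,z_j$, in which each edge $e$ is directed from $e^+$ to $e^-$ and carries an integer $d_e\geq1$, so that for every vertex $u$
\begin{equation}\label{degu}
\deg u:=\sum_{z_j\in u}m_j+\sum_{e^+\in u}(d_e-1)-\sum_{e^-\in u}d_e\;\geq\;0 .
\end{equation}
Adding these inequalities over the side of $e$ that contains $e^-$, we see that $d_e\leq|\bm m|$. Thus there are finitely many weighted trees. To the edges and vertices we assign the factors
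\begin{gather*}
E_d(x,y)=\frac1{x+y}\left(\prod_{a=1}^d\frac{1+ax}{1-ay}-1\right),\\
\Theta_u=\alpha_u-\beta_u\,\frac{\lambda_{g_u}}{1+\lambda_1+\ldots+\lambda_{g_u}}\prod_{p_i\in u}\prod_{a=1}^{b_i-1}\frac{-a\psi_{p_i}}{1-a\psi_{p_i}}\,.
\end{gather*}
Here $\alpha_u=1$ if no edge enters $u$, and $\beta_u=1$ if $r_i=0$ for all $p_i\in u$; otherwise the respective number is $0$. As usual, $\lambda_0=1$. Finally, $\{\,\cdot\,\}_T$ stands for the part of a polynomial in the $\psi$- and $\lambda$-classes of the vertices that has degree $\deg u$ at each vertex $u$.

\begin{theorem}\label{main}
For all $g,\bm b,\bm m$ and all $\bm r$ with $r_1+\ldots+r_n=0$ we have in $A^{|\bm m|}(\Mb_{g,n+\ell})$
\begin{equation}\label{tree}
\delta_{\bm m}[\bm r]=\sum_T\frac{\zeta_{T*}}{|\Aut T|}
\bigg\{\prod_{j=1}^\ell\prod_{a=1}^{m_j}(1+a\psi_{z_j})\prod_eE_{d_e}(\psi_{e^+},\psi_{e^-})\prod_u\Theta_u\bigg\}_T,
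\end{equation}
where $T$ runs over the balanced weighted trees.
\end{theorem}

\begin{proof}
In Lemma \ref{trees} each $A_{\Gamma_i}$ with $i\geq1$ is a product of factors $A_u$ over the vertices of level $i$, and $A_u$ does not depend on the level of $u$. Fix the oriented tree, its weights $k_e$ and the set $U$. The possible sets $U$ are those with $\beta_u=1$ on $U$ and $\alpha_u=1$ outside $U$. Pick from each $A_u$, $u\in U$, the term with $t^{\nu_u}$. Setting $t=0$ imposes $\nu(U)=0$. By Lemma \ref{signs}, summation over the levels produces the sign $(-1)^{|U|}$ and the conditions $\nu(D)\geq0$ for all lower sets $D\subset U$.

These conditions on $\nu$ hold if and only if
\[
\nu_u=\sum_{e^-\in u}j_e-\sum_{e^+\in u}j_e\,,\qquad u\in U,
\]
for some integers $j_e\geq0$ that vanish unless both ends of $e$ lie in $U$. Indeed, the components of the forest $U$ are lower sets, so $\nu$ has sum zero on each of them. The equations then have a unique solution: $j_e$ is the sum of $\nu$ over the part of the component of $e$ on the side of $e^-$, and this part is a lower set. Conversely, $\nu(D)$ is the sum of $j_e$ over the edges entering a lower set $D$.

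Put $d_e=k_e+j_e$ and
\[
G_u=\prod_{z_j\in u}\prod_{a=1}^{m_j}(1+a\psi_{z_j})\prod_{e^+\in u}\prod_{a=1}^{k_e-1}(1+a\psi_{e^+})\prod_{e^-\in u}\prod_{a=1}^{k_e}(1-a\psi_{e^-})^{-1}.
\]
For $u\in U$ the product $W_uA_u$ is homogeneous of degree $\deg u+\nu_u$ and equals $G_u$ at $t=1$. So, with its sign included, $u$ contributes the part of degree $\deg u$ of $-G_uW_u(0)/W_u(1)$. A vertex $u\notin U$ contributes the term of top degree of the polynomial $G_u$, and this degree is again $\deg u$. If we had $k_e<d_e$ for an edge leaving such a vertex, the part of $G_u$ of degree $\deg u$ would vanish. We may therefore fix the $d_e$ and sum over $1\leq k_e\leq d_e$ independently for all edges. These sums telescope:
\[
\sum_{k=1}^dk\,\frac{\prod_{a=1}^{k-1}(1+ax)}{\prod_{a=1}^k(1-ay)}
=\frac1{x+y}\sum_{k=1}^d\left(\prod_{a=1}^k\frac{1+ax}{1-ay}-\prod_{a=1}^{k-1}\frac{1+ax}{1-ay}\right)=E_d(x,y).
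\]
The remaining sum over $U$ gives $\prod_u\big(\alpha_u-\beta_uW_u(0)/W_u(1)\big)=\prod_u\Theta_u$.
\end{proof}

Theorem \ref{levels} computes one more natural class. Let $|\bm m|-\sum b_i=2g-2$, and let $r_i\neq0$ whenever $b_i=1$. The {\em isoresidual locus} in $\mathcal M_{g,n+\ell}$ consists of the curves carrying a form with divisor $\sum m_jz_j-\sum b_ip_i$ and residues $\bm r$. A form is determined by its divisor up to a scalar. Hence the class of the closure of this locus is $R_\mu$, the coefficient of $t^{-1}$ in \eqref{lev}. Both classes depend on $\bm r$ in the same way.

\begin{corollary}\label{part}
Fix $g,\bm b,\bm m$. There are tautological classes $\theta_P$, indexed by the partitions $P$ of the set $\{1,\ldots,n\}$ and independent of $\bm r$, such that $\delta_{\bm m}[\bm r]=\sum_P\theta_P$, summed over those $P$ for which $\bm r$ adds up to zero on each block. For $\bm r\neq0$ the class $R_\mu$ has an expansion of the same form.
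\end{corollary}

\begin{proof}
Let $\epsilon_P$ be $1$ if $\bm r$ adds up to zero on each block of $P$, and $0$ otherwise. For a level graph, let $P_i$ group the poles by the connected components of the subgraph on the levels $0,\ldots,i$, the lower poles being singletons. In Lemma \ref{trees} a tree occurs exactly when $\epsilon_{P_0}=1$, and its contribution does not otherwise depend on $\bm r$.

In \eqref{lev} with $\bm r\neq0$, the dimension of $\Phi_i$ exceeds the first Betti number of that subgraph by $\epsilon_{P_i}$. So a term depends on $\bm r$ only through the sequence $\epsilon_{P_0}\leq\ldots\leq\epsilon_{P_L}=1$. Any function of such a sequence of zeros and ones is a linear combination of its entries.
\end{proof}

\begin{remark}
For simple poles, applying $\pi_*$ to \eqref{tree} gives the classes of all strata with unmarked zeros, with no assumption $r_i\neq0$. For poles of higher order $\Hb[\bm r]$ is not a pullback under $\pi$. In that case Theorem \ref{main} is a statement about strata with marked zeros, and $\pi_*\delta_{\bm m}[\bm r]$ need not represent the unmarked stratum.
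\end{remark}

Here are two sample computations.

\smallskip
\emph{Example 1.} Let all poles be simple with $r_i\neq0$, $n\geq2$, and let $\ell=1$. By \eqref{degu} all edges are directed towards the vertex $u_0$ carrying the zero $z$. In a nonzero term, a vertex $u$ with an incoming edge has no poles and satisfies $\deg u\geq g_u$.

For $\bm m=(2)$ three kinds of trees remain. The trivial tree gives $2\psi_z^2$. An elliptic tail $u_0$ gives the class $-\lambda_1$ on the tail, which is annihilated by $\pi_*$. A rational vertex $u_0$ with two edges of weight $1$ gives $-1$, and such trees correspond to the resonant divisors. Hence $\pi_*\delta_{(2)}[\bm r]=2\kappa_1-\delta_{res}$. Since $\kappa_1=12\lambda_1+\sum\psi_{p_i}-\delta$, this is \eqref{KZ}.

For $\bm m=(3)$ the following terms survive $\pi_*$:
\begin{itemize}
\item the trivial tree gives $6\psi_z^3$;
\item an elliptic tail $u_0$ with $d_e=1$ gives $-\lambda_1(6\psi_z+\psi_{e^-})$, which pushes forward to $-7\lambda_1$ on the tail;
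\item a rational vertex $u_0$ with edges of weights $2$ and $1$ gives $-2\psi_{e^+}$ at the upper end of the first edge, and in addition $3\lambda_1$ if that end is an elliptic tail without poles.
\end{itemize}
Thus the codimension two locus of forms with a triple zero has class
\[
\pi_*\delta_{(3)}[\bm r]=6\kappa_2-2\sum_{\Delta\ {\rm resonant}}\zeta_{\Delta*}(\psi'+\psi'')-4\,\zeta_{ell\,*}(\lambda_1\otimes1).
\]
Here $\psi',\psi''$ are the cotangent classes at the node, and $\zeta_{ell}$ is the gluing map of $\Mb_{1,1}\times\Mb_{g-1,n+1}$; the last term is absent for $g=0$. For $g=1$, $n=2$ the right-hand side has degree $(6-2-4)/24=0$, as it should, because the form has only two zeros.

\smallskip
\emph{Example 2.} Let $g=0$, $n=3$, $\ell=1$, $b_i\geq2$, $m=b_1+b_2+b_3-2$ and $\bm r\neq0$. We count the points of the isoresidual locus in $\mathcal M_{0,4}$ by taking the coefficient of $t^{-1}$ in \eqref{lev}. The trivial graph gives $\binom{m+1}2+\sum_i\binom{b_i}2$. The other contributions come from graphs with one edge, of weight $k$, that have $z$ and one pole, say $p_3$, on level $1$. Here $A_{\Gamma_1}=t^{b_1+b_2-2-k}$ if $r_3\neq0$, and $A_{\Gamma_1}=t^{b_1+b_2-1-k}$ if $r_3=0$. Summation over $k$ yields $-\binom{b_1+b_2-1}2$ and $-\binom{b_1+b_2}2$ respectively. The total is $m$ when no residue vanishes and $b_3-1$ when $r_3=0$, in agreement with \cite{GeT,CP}.

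\begin{remark}
In genus $0$ the isoresidual loci with a single zero are finite. They were counted by Sugiyama \cite{Su} for simple poles, by Gendron and Tahar \cite{GeT} when at most one pair of complementary partial sums of residues vanishes, and by Chen and Prado \cite{CP} in general. The formula of \cite{CP} is a sum over partitions into blocks with zero sum, and Corollary \ref{part} shows that this shape persists for cycle classes in every genus. The topological type of an isoresidual fiber also depends only on the vanishing partial sums \cite{CMST}.
\end{remark}

\begin{remark}
For holomorphic forms, Politopoulos and Sauvaget \cite{PS} observed that the constant term of the recursion involves only trees; the same mechanism is behind Lemma \ref{trees}. An explicit formula for loci of holomorphic $k$-differentials with prescribed zeros over curves with rational tails is due to Gheorghita and Tarasca \cite{GhT}. A related recursion for families of genus $0$ stable maps appears in \cite{KLZ}.
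\end{remark}

\appendix
\section{Divisor of the leading coefficient at a marked zero}\label{app}

Here we prove Proposition \ref{rec}. We use the projectivized moduli space $B$ of multi-scale differentials with given orders of zeros and poles, all of them marked. It was constructed in \cite{BCGGM}; for disconnected curves and for the degree in (ii) see \cite[Sections 3 and 4]{CMZ}. It has the following properties.

\begin{itemize}
\item[(i)] $B$ is a smooth proper Deligne--Mumford stack with normal crossing boundary. Its strata are indexed by level graphs $G$ with nonempty levels $0,\ldots,L$, such that the orders at each vertex $u$ add up to $2g_u-2$. Horizontal edges are now allowed, and both their halves are simple poles. The codimension of a stratum is $L$ plus the number of horizontal edges.

\item[(ii)] A point of the stratum carries, on each level $i$, a form $v_i$ with exactly the prescribed orders, defined up to one scalar per level. Let $\Psi$ be the space of all flows on $G$, filtered as before. The only constraint is that the residues of $v_i$ lie in $\Psi_i/\Psi_{i-1}$; this restates the matching at horizontal nodes and the global residue condition. Identifying the dual graph with $G$ gives a cover of the stratum of degree $|\Aut G|$, which is an unramified orbifold cover of the product of the projectivized spaces of such forms $v_i$. For a divisor with $L=1$ the latter cover has degree $k(G)/q_G$, where $q_G$ is the least common multiple of the weights.

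\item[(iii)] Near the stratum one can choose a family of forms $v$ and monomials $T_0=1,T_1,\ldots,T_L$ in the equations of the boundary, such that $T_{i+1}/T_i$ is holomorphic and vanishes on the stratum. The form $v/T_i$ extends holomorphically to the components of level $i$, away from nodes and poles, and equals $v_i$ there. Along a divisor with $L=1$ the function $T_1$ vanishes to order $q_G$.
\end{itemize}

Let $B_\Lambda\subset B$ be the closure of the locus of forms on smooth curves with residues in $\Lambda$. The next lemma is known (cf.\ \cite{Be} and \cite[Section 3]{CGPT}); we include the argument in the language of flows.

\begin{lemma}\label{closure}
The space $B_\Lambda$ is smooth and transversal to the strata of $B$. It meets a stratum in the locus where the residues of $v_i$ lie in $\Phi_i/\Phi_{i-1}$ for all $i$.
\end{lemma}

\begin{proof}
Near the stratum the periods of $v/2\pi\sqrt{-1}$ around the poles and the vanishing cycles form a flow $\varphi\in\Psi$, and the residue condition reads $\varphi\in\Phi$. Choose a basis $F_0\sqcup\ldots\sqcup F_L$ of the linear equations of $\Phi$ in $\Psi$, such that the functions in $F_i$ vanish on $\Psi_{i-1}$ and give a basis of the equations of $\Phi_i/\Phi_{i-1}$ in $\Psi_i/\Psi_{i-1}$. For $f\in F_i$ the value $f(\varphi)$ is a combination of integrals over circles on the levels $i,\ldots,L$. By (iii), $f(\varphi)/T_i$ is holomorphic and restricts to $f({\rm res}\,v_i)$ on the stratum.

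The residues are among the period coordinates of $v_i$. So at their common zeros these functions have independent differentials along the stratum. They define a smooth subvariety transversal to it, which agrees with $B_\Lambda$ off the boundary and therefore everywhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rec}]
Replacing idle poles with zeros of order $0$ changes no term of the formula, so we assume that $\mu$ has none. If some $N_u<0$, then every level graph has a vertex with the same property, and all terms vanish. So let all $N_u\geq0$.

The coefficient of $w^{m_z}dw$ in the expansion of $v$ at $z$ is a section $\sigma$ of a line bundle of class $(m_z+1)\psi_z-\xi$ on $\PP X_\mu$. By Lemma \ref{dim} it does not vanish identically on any component. We will show that
\begin{equation}\label{div}
\dv\sigma=[\PP X_{\mu+z}]+\sum_\Gamma\frac{k(\Gamma)}{|\Aut\Gamma|}\,\eta_{\Gamma*}[\PP X_{\Gamma_0}\times\PP X_{\Gamma_1}].
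\end{equation}
Here $\Gamma$ has two nonempty levels with $z$ on the lower one, and $\eta_\Gamma$ glues the curves and extends the upper form by zero. By \eqref{pull} the product has dimension $\dim\PP X_\mu-1$. Dividing \eqref{div} by $t+\xi$ and pushing forward, we get $(t+(m_z+1)\psi_z)S_\mu-R_\mu$ on the left. Since $R_\mu$ is the term of the graph with empty level $0$, the proposition follows.

First consider the components of $\dv\sigma$ whose generic form is nonzero on every irreducible component of the curve. Apply Lemma \ref{dim} to the normalization of a curve with $c$ nodes, viewing their branches as simple poles with opposite residues. It shows that such forms with $\sigma=0$ fill a locus of codimension at least $m(\mu)+1+c$ in $\Hb_\mu$. Hence $c=0$, and by the transversality in Lemma \ref{dim} these components add up to $[\PP X_{\mu+z}]$.

To find the other components, add $N_u$ labeled simple zeros, called {\em free}, to each vertex $u$ of $\mu$, and take the corresponding space $B_\Lambda$. Forgetting the free zeros and stabilizing contracts some rational components of the curve; we say that the others {\em survive}. Let $i$ be the uppermost level with a surviving component. Then $v/T_i$ is holomorphic at the generic points of all components of the stabilized fiber and does not vanish on all of them. The stabilized family is normal, so $v/T_i$ extends to a section of $\omega(\sum b_pp)$ on it. This defines a morphism $\phi:B_\Lambda\to\PP X_\mu$, of degree $\prod N_u!$ by Lemma \ref{dim}, and
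\[
\phi_*\dv\phi^*\sigma=\Big(\prod_uN_u!\Big)\dv\sigma .
\]
By Lemma \ref{closure}, the remaining components of $\dv\sigma$ are images of irreducible boundary divisors $D\subset B_\Lambda$ whose graph $G$ has two levels, both with surviving components, and no horizontal edges. Only those $D$ on which $\phi$ is generically finite matter. Fix such a $D$.

On a contracted component at most one special point is not a pole. Otherwise we could vary the integral between two such points, keeping all residues and all other components fixed. This is not a rescaling, as the same level contains a surviving component, and it does not change the image under $\phi$.

Consequently a contracted component of level $0$ would have one node and at least two poles of $\mu$; but such a component survives. So all contracted components lie on level $1$, and their neighbors survive. Each of them has therefore at most two special points besides free zeros. It follows that it has one free zero and two poles of total order $3$, namely an edge of weight $1$ and a simple pole of $\mu$. We call such a component a {\em tail}.

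Thus $G$ is obtained from a level graph $\Gamma$ over $\mu$ by moving a set $I$ of simple poles from level $0$ to tails and distributing the free zeros. The two graphs have the same space $\Phi$, and $\Phi_0(G)\subset\Phi_0(\Gamma)$ is given by $r_p=0$, $p\in I$. Hence $\phi|_D$ generically factors through $\PP X_{\Gamma_0}\times\PP X_{\Gamma_1}$. For dimension reasons $D$ dominates a component of this product, and Lemma \ref{dim} shows that $I$ is exactly the set of idle poles of $\Gamma_0$.

Conversely, take any $\Gamma$ with two nonempty levels and this choice of $I$. Then $\Phi_0(G)=\Phi_0(\Gamma)$, so the spaces of residues of $G$ and $\Gamma$ agree on both levels. Since $\mu$ has no idle poles, neither has $\Gamma_1$, and for $p\in I$ the residue $r_p$ is a nonzero linear function on $\Phi/\Phi_0$. The form on a tail exists and is unique for each nonzero value of $r_p$. Therefore a generic point of $\PP X_{\Gamma_0}\times\PP X_{\Gamma_1}$ determines the forms $v_0,v_1$ of Lemma \ref{closure}, up to the $\prod N_u!$ labelings of the free zeros. Note also that $k(G)=k(\Gamma)$, and that $q_G$ depends only on $\Gamma$. By (ii), the boundary divisors of $B_\Lambda$ lying over $\Gamma$ together push forward to
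\[
\Big(\prod_uN_u!\Big)\frac{k(\Gamma)}{q_G\,|\Aut\Gamma|}\;\eta_{\Gamma*}[\PP X_{\Gamma_0}\times\PP X_{\Gamma_1}].
\]
Finally, $z$ lies on a surviving component. By (iii) and Lemma \ref{closure}, $\phi^*\sigma$ vanishes along these divisors to order $q_G$ if $z$ is on level $1$, and does not vanish if $z$ is on level $0$. This proves \eqref{div}.
\end{proof}

\end{document}
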